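# Chiral Long-Range Order from Heisenberg-Squared Bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabson and Trugman coupled three square-lattice antiferromagnets by Heisenberg-squared bonds and argued, from small clusters and spin waves, that the ground state is chirally ordered for spin 1 and above. We prove that their model has nearly saturated chiral long-range order at any coupling once the spin is large, at zero and at low positive temperature. For every spin $s\ge1$ we prove that weak coupling locks the three Néel vectors at right angles. When the antiferromagnets are stacked rather than interleaved, we show that this locking gives chiral long-range order for every $s\ge1$, again including positive temperature. With four-spin bonds the stacked result extends to spin 1/2.

## Chirality, Two Geometries, and the Results

An isotropic magnet in two dimensions cannot order its spins at positive temperature, but it may still choose a handedness. Simulations of classical noncoplanar magnets show such a phase (Momoi, Kubo, and Niki, 1997; Messio *et al.*, 2008). To study the quantum problem, Rabson and Trugman (1995) introduced the spin-$s$ Hamiltonian

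$$H=H_0+JV,\qquad H_0=s^{-2}\sum_{\rm AF}\mathbf S_i\cdot\mathbf S_j,\qquad V=s^{-4}\sum_{\rm sq}(\mathbf S_i\cdot\mathbf S_j)^2,\qquad J>0.\tag1$$

The antiferromagnetic (AF) bonds form three disjoint square lattices, sublattices $0,1,2$, which the Heisenberg-squared bonds connect. Let $\epsilon_i=\pm1$ alternate along AF bonds, and put $\mathbf N_i=\epsilon_i\mathbf S_i$. A plaquette $p$ with spins $i,j,k$ on sublattices $0,1,2$ has chirality

$$\chi_p=\mathbf N_i\cdot(\mathbf N_j\times\mathbf N_k).$$

The *planar* geometry is that of Rabson and Trugman. Sublattice 0 consists of the $x\in\mathbb Z^2$ with $x_1+x_2$ even, with AF bonds $(\pm1,\pm1)$. Sublattices 1 and 2 consist of the (even, odd) and the (odd, even) sites, with AF bonds $(\pm2,0)$ and $(0,\pm2)$. Heisenberg-squared bonds join nearest neighbors, and also diagonal neighbors on sublattices 1 and 2. They cut the plane into triangular plaquettes. Up to one overall sign, $\chi_p$ is the counterclockwise triple product of the spins.

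In the *stacked* geometry each site of $\mathbb Z^2$ carries one spin of each sublattice, and these three spins form a plaquette. AF bonds join nearest neighbors, and $\epsilon_x=(-1)^{x_1+x_2}$. We group the sites into dimers $\{(2i,j),(2i+1,j)\}$. Heisenberg-squared bonds join any two spins on one dimer that belong to different sublattices. Each pair of sublattices is thus coupled as in the four-spin mean-field cluster of Rabson and Trugman.

In both geometries the classical ground states are $\mathbf N_i=sR\mathbf e_a$ on sublattice $a$, with $R\in O(3)$, so that $\chi_p=s^3\det R$ everywhere. We write $\langle\cdot\rangle$ for the Gibbs state at temperature $T$ on a square torus $\Lambda$, and $T=0$ means the limit $T\to0$.

**Theorem 1.** *In the planar geometry, fix $J>0$ and $\eta>0$. There are $s_0$, $T_0>0$, and $L$ such that, for $s\ge s_0$ and $0\le T\le T_0$, on all large tori with side divisible by $L$,*
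$$\langle\chi_p\chi_q\rangle\ge(1-\eta)s^6$$
*for all disjoint plaquettes $p,q$.*

For $s\ge1$ define $m_s>0$ by $m_s^2=s(s+1)-1.707\sqrt{s(s+1/4)}$. In particular $m_1^2>0.09$.

**Theorem 2.** *In either geometry let $s\ge1$ and $T=0$. Take the infinite-volume limit and then let $J\to0$. Every limit point is a mixture of states whose three Néel vectors $\mathbf m_a$ are mutually perpendicular and have length at least $m_s$. In each of these states every plaquette has chirality $\mathbf m_0\cdot(\mathbf m_1\times\mathbf m_2)$.*

**Theorem 3.** *In the stacked geometry, fix $s\ge1$ and $\eta>0$. There is $c>0$ such that, for $0<J\le c$ and $0\le T\le cJ$,*
$$\Big\langle\Big(|\Lambda|^{-1}\sum_p\chi_p\Big)^2\Big\rangle\ge m_s^6-\eta$$
*on all large tori with side divisible by an integer depending on $J$.*

The proofs of Theorems 1 and 3 bound correlations uniformly in the distance. Infinite-volume limits therefore have ergodic components of nonzero chirality. At $T>0$ these are equilibrium states, and all such states are invariant under spin rotations (Fröhlich and Pfister, 1981). Time reversal is then broken without magnetic order.

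Our thresholds are not explicit. We also do not prove long-range order at fixed $J$ for small spin in the planar geometry; there we have only Theorem 2.

We know of no earlier rigorous result for (1). Exact chiral ground states are known for special Hamiltonians, such as the ladders of Momoi *et al.* (2003). Shlosman (1980) proved phase transitions in classical two-dimensional models with continuous symmetry. Biskup, Chayes, and Starr (2007) transferred classical chessboard arguments to large quantum spins. They require $T\gg s^{-1/2}$ and reflection positivity, which is unavailable in the planar geometry because its mirror lines pass through sites. Yin and Lucas (2026) gave a quantum Peierls argument for perturbations of discrete classical models. As they do, we compare a contour with a state whose interior is flipped, but our flip is antiunitary and our ground states form a continuum.

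At small spin we build on the infrared bounds of Dyson, Lieb, and Simon (1978), Neves and Perez (1986), and Kennedy, Lieb, and Shastry (1988). Mishra and Senthilkumar (2026), in work on the Hubbard model, use exponential tilts, and they establish the sign rule of Marshall (1955) and an infrared bound for all energy-minimizing states at spin 1/2. Lemmas 1, 4, and 5 have counterparts there. We prove the forms that we need.

## Tilted States and Contours

Two tools serve at all spins. Let $\rho$ be the Gibbs state at $T>0$. It minimizes $F(\sigma)={\rm Tr}\,\sigma H-TS(\sigma)$, where $S$ is the entropy. Our bounds are uniform as $T\to0$, so they also cover $T=0$.

**Lemma 1.** *Let $G$ be Hermitian, with spectrum in an interval of length $g$. Put $Z={\rm Tr}\,\rho e^G$ and $\sigma=e^{G/2}\rho e^{G/2}/Z$. Then*

$$\log Z\le{\rm Tr}\,\sigma G,\qquad F(\sigma)-F(\rho)\le Tg+\big\|\cosh(\tfrac12{\rm ad}\,G)H-H\big\|.\tag2$$

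*Proof.* The function $\log{\rm Tr}\,\rho e^{uG}$ is convex, vanishes at $u=0$, and has slope ${\rm Tr}\,\sigma G$ at $u=1$. This gives the first bound.

The state $\tilde\sigma=\rho^{1/2}e^G\rho^{1/2}/Z$ has the same spectrum as $\sigma$, and $\tilde\sigma\le e^g\rho$. Hence $F(\tilde\sigma)-F(\rho)=TS(\tilde\sigma\|\rho)\le Tg$. Since $\rho$ commutes with $H$, we have ${\rm Tr}\,\tilde\sigma H={\rm Tr}\,\sigma e^{-G/2}He^{G/2}$. This number is real, so it equals ${\rm Tr}\,\sigma\cosh(\frac12{\rm ad}\,G)H$. ∎

Next consider an $M\times M$ torus of blocks, each good or bad. Blocks are adjacent if they share a side or a corner. A connected component of bad blocks is a *small* cluster if it fits in a square of side $M/4$, and a *large* cluster otherwise. Following Borgs and Imbrie (1989), we treat the large clusters together: a *contour* is either one small cluster or the union of all large ones.

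**Lemma 2.** *(a) In any component of the complement of a contour, the blocks adjacent to the contour are joined to one another by paths of good blocks.*

*(b) Suppose each set $\Gamma$ is a contour with probability at most $e^{-K|\Gamma|}$. Then any two given blocks are joined by a good path with probability at least $1-\delta(K)$, where $\delta(K)\to0$ as $K\to\infty$, uniformly in $M$.*

*Proof.* For a small cluster, (a) is the connectedness of boundaries in the plane (Timár, 2013). Call a block *covered* if a small cluster contains or surrounds it. A path between uncovered blocks that avoids large clusters can be rerouted along the outer boundary of each small cluster it meets, and so made good. Blocks adjacent to a large cluster are uncovered, which completes (a).

At most $C^n$ possible small clusters of $n$ blocks cover a given block. A union of large clusters with $n$ blocks has at most $4n/M$ components, so there are at most $C^n$ of these as well. Summing over $n$ gives (b). ∎

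## Large Spin

We work in the planar geometry, and constants $C$ depend only on $J$.

### *classical contours*

For unit vectors $\Omega_i$, give the two kinds of bond the nonnegative energies $1+\Omega_i\cdot\Omega_j$ and $J(\Omega_i\cdot\Omega_j)^2$. When two triangles share an edge, their remaining vertices are joined by an AF bond. A configuration of zero energy on a square is therefore the restriction of a ground state. By compactness, two adjacent triangles with different signs of $\chi$ (counting zero as positive) carry at least a fixed positive energy on their six bonds.

Take $\theta>0$ small and then $L$ large, and divide the torus into $L\times L$ blocks. A block is *hot* if the bonds meeting it have energy greater than $\theta L$. It is *bad* if it or an adjacent block is hot.

In the $3L\times3L$ square around a good block $B$, at most $C\theta L$ pairs of adjacent triangles disagree in sign. By the isoperimetric inequality for a square, all but $C\theta^2L^2$ of the triangles there have a common sign $\tau_B$. Adjacent good blocks have the same sign. Compactness also shows that only $O(L)$ triangles of $B$ have $|\chi_p|<1-\theta$. For large $L$, therefore,

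$$\text{the average of }|\chi_p(\Omega)-\tau_B|\text{ over }p\in B\text{ is at most }2\theta.\tag3$$

Let $\Gamma$ be a contour of $n$ blocks, and let $X$ be the set of sites in $\Gamma$ and the adjacent blocks. By Lemma 2(a), each component $D$ of the complement of $\Gamma$ has a single sign $\tau_D$ next to $\Gamma$. Write $E_X$ for the energy of the bonds inside $X$.

**Lemma 3.** *For small $\theta$ and suitable large $L$ there is a configuration $\Omega'$ on $X$ with $E_X(\Omega')\le E_X(\Omega)-n$, such that $\Omega'_i=\tau_D\Omega_i$ at every site of $X\cap D$ bonded to a site outside $X$.*

The proof is in the appendix. We now keep $\theta$ and $L$ fixed.

### *the quantum estimate*

Measure every spin with the coherent-state measure $(2s+1)|\Omega\rangle\langle\Omega|\,d\Omega/4\pi$ (Lieb, 1973). This gives a random classical configuration, with $\langle\chi_p\chi_q\rangle=(s+1)^6\,\mathbb E[\chi_p(\Omega)\chi_q(\Omega)]$ for disjoint plaquettes.

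In the state $\mathbf u\cdot\mathbf S=m$, the variable $(1+\mathbf u\cdot\Omega)/2$ has the beta distribution with parameters $s\pm m+1$. So $\mathbf u\cdot\Omega$ has mean $m/(s+1)$ and variance at most $1/(2s+3)$. Let $0<\zeta<1/2$ and $(2s+3)\zeta^2\ge e^{2t}$. By Chebyshev's inequality, the operator of the event $\mathbf u\cdot\Omega\ge1-\zeta$ is at most

$$\exp\big[t(\mathbf u\cdot\mathbf S/s-1+2\zeta)\big].\tag4$$

Cut the sphere into finitely many cells, within each of which all inner products are at least $1-\zeta$. Fix $\Gamma$, and assign a cell to each site of $X$. Suppose that some configuration $\mathbf u$ with this assignment has $\Gamma$ as a contour, and let $\mathbf u'$ and $\tau_D$ be given by Lemma 3.

Apply Lemma 1 with $G=t\sum_{i\in X}\mathbf u_i\cdot\mathbf S_i/s$. Put $d_i=1-{\rm Tr}\,\sigma\,\mathbf u_i\cdot\mathbf S_i/s$, and let $d$ be the average of $d_i$ over $X$. By (2) and (4), the assignment has probability at most

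$$e^{-t(d-2\zeta)|X|}.\tag5$$

To bound $d$ below we construct a product state $\sigma'$. On each $i\in X$ it is the normalized projection onto $\mathbf u_i'\cdot\mathbf S_i\ge(1-\zeta)s$. On each $D\setminus X$ it is the reduced state of $\sigma$, time-reversed if $\tau_D=-1$. Taking the product first is what allows an antiunitary map to act on only part of the system. The projections have rank at least $\zeta s$, so subadditivity gives $S(\sigma)-S(\sigma')\le|X|\log(4/\zeta)$.

We have ${\rm Tr}\,\sigma|\mathbf S_i/s-\mathbf u_i|^2=2d_i+1/s$. Replacing $\mathbf S_i/s$ by $\mathbf u_i$ in a bond term thus changes its expectation by at most $C\sqrt{d_i+1/s}$. The same holds in $\sigma'$, with $\mathbf u_i'$ and $\zeta$. After these replacements the bonds inside $X$ have lost energy at least $n$. Every other bond lies in a single $D$ and has the same energy in both states.

Finally, $e^{\pm{\rm ad}\,G/2}$ rotates each spin of $X$ through an imaginary angle $t/2s$. For $t\le s$ the norm in (2) is therefore at most $C|X|(t/s)^2$. Altogether,

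$$0\le F(\sigma')-F(\rho)\le-n+C|X|\Big[\sqrt{d+\zeta+1/s}+T\log(4/\zeta)+Tt+(t/s)^2\Big].$$

Here $|X|\le9L^2n$. Choose $\zeta$ small in terms of $L$, then any $t$, and then $s$ large and $T$ small. The inequality forces $d>3\zeta$.

Given $K$, take $t$ so large that $e^{-t\zeta}$ times the number of cells is at most $e^{-K}$. Summing (5) over assignments shows that $\Gamma$ is a contour with probability at most $e^{-Kn}$. By Lemma 2(b), any two blocks are good and of equal sign with probability at least $1-\delta(K)$.

Average the pair $(p,q)$ over translations by $(4\mathbb Z)^2$, which preserve $\rho$, and use (3). We obtain $\mathbb E[\chi_p\chi_q]\ge1-C\theta-2\delta(K)$. This proves Theorem 1. ∎

## Weak Coupling at Fixed Spin

Constants now depend on $s$. A small $J$ selects among the ground states of $H_0$, so we need information about all of them.

### *two bounds for one sublattice*

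Consider $H_{\rm AF}=\sum\mathbf S_i\cdot\mathbf S_j$ on an even square torus of $n$ sites, with lowest eigenvalue $E_0$. Gaussian domination (Dyson, Lieb, and Simon, 1978; Kennedy, Lieb, and Shastry, 1988) states that, for each component $\alpha$ and every real function $f$,

$$H_{\rm AF}-\sum_{ij}(f_i-f_j)(N_i^\alpha-N^\alpha_j)+\tfrac12\sum_{ij}(f_i-f_j)^2\ge E_0,$$

with sums over bonds. In any state we may take $f_i=\langle N_i^\alpha\rangle$, which gives

$$\langle H_{\rm AF}\rangle-E_0\ge\tfrac12\sum_{ij}(f_i-f_j)^2.\tag6$$

Put $\gamma_k=(\cos k_1+\cos k_2)/2$ and $e_s=s(s+1/4)$. Let $\mathcal S(k)=n^{-1}\langle|\sum_je^{-ik\cdot j}\mathbf N_j|^2\rangle$, whose average over $k$ is $s(s+1)$.

**Lemma 4.** *Take any state with $\langle H_{\rm AF}\rangle\le E_0+n\Delta$. Let $\mathcal K=\{k:\kappa\le1-\gamma_k\le\kappa'\}$ with $\kappa>0$, and let $0<\xi<1$. Then*

$$\frac{1-\xi}n\sum_{\mathcal K}\mathcal S(k)\le\frac1n\sum_{\mathcal K}\sqrt{\frac{3e_s(1+\gamma_k)}{2(1-\gamma_k)}}+\frac{3\Delta}{8\xi\kappa}.\tag7$$

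The proof is in the appendix.

### *ground states of the uncoupled sublattices*

Let $\mathcal G$ be the set of infinite-volume states that are periodic under $(4\mathbb Z)^2$ and minimize the energy density of $H_0$. Their ergodic components also lie in $\mathcal G$. In the Hilbert space of an ergodic state, spatial averages of local operators converge strongly to numbers (Bratteli and Robinson, 1997). Let $\mathbf m_a$ be the limit of the averages of $\mathbf N_i$ on sublattice $a$.

**Lemma 5.** *Let $s\ge1$, and let $\omega\in\mathcal G$ be ergodic.*

*(a) $|\mathbf m_a|\ge m_s$.*

*(b) $\omega(\mathbf N_iO)=\mathbf m_a\,\omega(O)$ if $i$ lies on sublattice $a$ and $O$ is a local operator on the other two.*

*(c) Give each sublattice any right-handed frame with $x$-axis along $\mathbf m_a$. Use the $S^z$ basis with real phases that make $N_i^\pm=\epsilon_iS_i^\pm$ nonnegative matrices. Then every local density matrix of $\omega$ has strictly positive entries.*

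*(d) $\omega$ is invariant under rotations of any one sublattice about its Néel vector.*

*Proof of (a).* Restrict $\omega$ to a large square of sublattice $a$, closed into a torus. Then $\Delta\to0$ as the square grows. The measures $n^{-1}\sum_k\mathcal S(k)\delta_k$ converge weakly to a measure of mass $s(s+1)$ whose atom at $k=0$ is $|\mathbf m_a|^2$. Take $\kappa'=2$ in (7), and let $n\to\infty$ and then $\kappa,\xi\to0$. This gives

$$|\mathbf m_a|^2\ge s(s+1)-\sqrt{3e_s/2}\int\frac{d^2k}{(2\pi)^2}\,(1-\gamma_k^2)^{-1/2}.$$

The integral equals $\Gamma(1/4)^4/4\pi^3=1.3932\ldots$ (Watson, 1939), which proves (a).

*Proof of (b).* We may take $O$ Hermitian. Measure a periodic array of disjoint translates of $O$. The conditional states of sublattice $a$ average to its original state. By (6), the conditional means $f$ satisfy $\mathbb E\sum_{ij}(f_i-f_j)^2=o(n)$ on large squares. Averaging over the array and applying the Schwarz inequality gives $\omega((\mathbf N_i-\mathbf N_j)O)=0$ for each AF bond. Hence $\omega(\mathbf N_iO)$ does not depend on $i$, and averaging over $i$ gives (b).

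*Proof of (c).* In this basis an AF bond is $S_i^zS_j^z-\frac12(N_i^+N_j^-+N_i^-N_j^+)$. It is a diagonal term minus a positive combination of *hops*

$$h=|\nu_i+1,\nu_j-1\rangle\langle\nu_i,\nu_j|,$$

where either end of the bond may be $i$. A hop is also a partial bijection of configurations. Let $\mu$ be the distribution of the $S^z$ values in $\omega$. Let $h\mu$ be the image under $h$ of its restriction to the domain of $h$.

We use the affinity $\mathcal A(\mu,\mu')=\int\sqrt{d\mu\,d\mu'}$. It is monotone in each argument and cannot decrease when one Markov map acts on both. It is also the decreasing limit of the affinities of finite marginals. For a periodic probability measure $\mu'$, define $\mathcal E(\mu')$ as the energy density of $H_0$ with diagonal terms evaluated in $\mu'$ and each hop replaced by $\mathcal A(\mu',h\mu')$.

The square root of the marginal of $\mu'$ on a large box is a trial vector, as in Hoffmann-Ostenhof and Hoffmann-Ostenhof (1977). It shows that $\mathcal E(\mu')$ is at least the minimal energy density. On the other hand, the Schwarz inequality on cylinder sets gives ${\rm Re}\,\omega(h)\le\mathcal A(\mu,h\mu)$. Since $\omega\in\mathcal G$, it follows that $\mu$ minimizes $\mathcal E$ and that

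$$ {\rm Re}\,\omega(h)=\mathcal A(\mu,h\mu)\quad\text{for every hop.}\tag8$$

We claim that $h\mu$ is absolutely continuous with respect to $\mu$. Suppose its singular part has mass $w>0$. On each $(4\mathbb Z)^2$-translate of the bond of $h$, independently and with probability $\delta^2$, resample both spins uniformly.

Diagonal terms change by $O(\delta^2)$. Resamplings away from the bond of a given hop cannot lower its affinity. At most two resamplings touch that bond, and they retain at least $(1-\delta^2)^2\mu$. So every affinity falls by at most $2\delta^2$.

For $h$ itself, resampling its own bond produces a measure at least $(1-\delta^2)\mu+\delta^2(2s+1)^{-2}h\mu$. The singular set then adds at least $w\delta\sqrt{1-\delta^2}/(2s+1)$ to the affinity. For small $\delta$ this lowers $\mathcal E$, a contradiction. Thus $h\mu=f^2\mu$ for some $f\ge0$.

Let $\Psi$ be the cyclic vector of $\omega$. Diagonal operators applied to $\Psi$ span a copy of $L^2(\mu)$. Let $\tilde f$ be the projection of $h\Psi$ onto this subspace. For every cylinder set $A$,

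$$\int_A|\tilde f|^2d\mu\le\|1_Ah\Psi\|^2=\int_Af^2d\mu,$$

so $|\tilde f|\le f$. By (8), ${\rm Re}\int\tilde f\,d\mu=\int f\,d\mu$, so $\tilde f=f$. Since $\|h\Psi\|^2=\int f^2d\mu$, we conclude that $h\Psi=f$. Commuting $h$ past diagonal operators shows that hops preserve the closed cone $\mathcal C$ of nonnegative functions in $L^2(\mu)$.

On a finite connected part of one sublattice, hops connect any two configurations with the same total $S^z$. Hence $N_i^\pm N_j^\mp$ preserves $\mathcal C$ for all $i,j$ on that sublattice. The average of $N_j^\mp$ over $j$ converges strongly to the positive number $|\mathbf m_a|$. So $N_i^+$ and $N_i^-$ separately preserve $\mathcal C$, and therefore so does every local matrix unit $|\nu'\rangle\langle\nu|$.

If $\mu(\nu)>0$, then $|\nu'\rangle\langle\nu|\Psi$ is a nonzero element of $\mathcal C$. Its integral $\omega(|\nu'\rangle\langle\nu|)$ is positive, which forces $\mu(\nu')>0$. All entries are thus positive.

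*Proof of (d).* By (c), $\omega$ is invariant under complex conjugation, which reverses $S^y$ and fixes $S^x$ and $S^z$. Turn the frame of one sublattice through an angle $\phi$ about $\mathbf m_a$, and apply (c) again. The product of the two conjugations rotates that sublattice alone through $2\phi$. ∎

### *the sublattices lock at right angles*

Let $Q_i$ be the traceless symmetric part of $S_i^\alpha S_i^\beta$. Then

$$(\mathbf S_i\cdot\mathbf S_j)^2={\rm tr}\,Q_iQ_j-\tfrac12\mathbf S_i\cdot\mathbf S_j+\tfrac13s^2(s+1)^2.\tag9$$

Take an ergodic $\omega\in\mathcal G$, and put $\mathbf n_a=\mathbf m_a/|\mathbf m_a|$. By Lemma 5(b), $\omega(\mathbf S_i\cdot\mathbf S_j)=\epsilon_i\epsilon_j\,\mathbf m_a\cdot\mathbf m_b$. In both geometries each spin is coupled to equally many spins of either sign $\epsilon$ on each other sublattice. The bilinear terms therefore cancel. By Lemma 5(d),

$$\omega(Q_i\otimes Q_j)=q_{ij}\,(\mathbf n_a\mathbf n_a-\tfrac13)\otimes(\mathbf n_b\mathbf n_b-\tfrac13).$$

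In the frames of Lemma 5(c), $q_{ij}$ is the expectation of the product, over the two spins, of

$$(S^x)^2-(S^y)^2=\tfrac12\big[(N^+)^2+(N^-)^2\big].$$

This matrix is nonnegative, and it is nonzero precisely when $s\ge1$. So $q_{ij}>0$, and the density of $V$ is

$$\text{const}+\sum_{a<b}q_{ab}\big[(\mathbf n_a\cdot\mathbf n_b)^2-\tfrac13\big],\qquad q_{ab}>0.\tag{10}$$

Let $\mathcal G^*$ consist of the states in $\mathcal G$ that attain the least density $v^*$ of $V$. Their ergodic components lie in $\mathcal G^*$. Rotating the sublattices independently preserves $\mathcal G$ and the $q_{ab}$. In an ergodic state of $\mathcal G^*$ the axes $\mathbf n_a$ must therefore be perpendicular. By Lemma 5(a,b), the chirality $\omega(\chi_p)=\mathbf m_0\cdot(\mathbf m_1\times\mathbf m_2)$ has modulus at least $m_s^3$.

**Lemma 6.** *Let $J\to0$, and let $\sigma$ be states on tori of side at least $J^{-2}$ with ${\rm Tr}\,\sigma H\le\min H+o(J)|\Lambda|$. Then ${\rm Tr}\,\sigma H_0\le\min H_0+O(J)|\Lambda|$, and every limit point of the $(4\mathbb Z)^2$-averages of $\sigma$ lies in $\mathcal G^*$.*

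*Proof.* The first claim holds because $\|V\|\le C|\Lambda|$, and it places the limit points in $\mathcal G$. Boundary terms are $O(J^2)|\Lambda|$. Restricting a state of $\mathcal G^*$ to $\Lambda$ thus gives $\min H\le\min H_0+J(v^*+o(1))|\Lambda|$. Subtracting ${\rm Tr}\,\sigma H_0\ge\min H_0$ leaves ${\rm Tr}\,\sigma V\le(v^*+o(1))|\Lambda|$. ∎

Applying Lemma 6 to ground states proves Theorem 2. ∎

## Does the Locking Survive at All Distances?

In the stacked geometry it does. Reflect in a line that separates dimers, and combine the reflection with time reversal. This antilinear map $\Theta$ sends $\mathbf S_x$ to $-\mathbf S_{x'}$, where $x'$ is the mirror site, and hence sends $\chi_x$ to $\chi_{x'}$. Only AF bonds cross the line, and each equals $-s^{-2}\sum_\alpha S^\alpha\Theta(S^\alpha)$. The two halves of $H$ are exchanged by $\Theta$. The Gibbs state is therefore reflection positive.

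We may now use the chessboard estimate (Fröhlich and Lieb, 1978; see also Biskup, Chayes, and Starr, 2007). Let such lines cut the torus into $\mathcal N$ equal squares, an even number in each direction. If projections $P_U$ on these squares are carried into one another by the reflections, then

$$\Big\langle\prod_{U\in\mathcal U}P_U\Big\rangle\le\Big\langle\prod_{{\rm all}\ U}P_U\Big\rangle^{|\mathcal U|/\mathcal N}\tag{11}$$

for every set $\mathcal U$ of squares.

### *bad windows are rare*

Put $\ell=4\lceil J^{-1/3}\rceil$, so that $\ell^{-4}\ll J\ll\ell^{-2}$. Take the side of the torus to be a multiple of $4\ell$ and at least $J^{-2}$. Let $\chi_B$ be the average of $\chi_x$ over an $\ell\times\ell$ block $B$. All the $\chi_x$ commute.

A *window* $U$ is a $2\times2$ group of blocks. For $0<\eta<m_s^3$ put

$$\varphi_U=\min\Big\{1,\ \eta^{-1}\Big(m_s^3-\max_\pm\,\min_{B\subset U}(\pm\chi_B)\Big)_+\Big\},$$

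and call $U$ *bad* if $\varphi_U=1$. In a good window the four $\chi_B$ have a common sign, and their moduli exceed $m_s^3-\eta$.

The windows fall into four grids. Apply Lemma 1 with $G=t\sum_U\varphi_U$, summed over the $\mathcal N$ windows of one grid. We claim that, for fixed $t$ and $\eta$,

$$ {\rm Tr}\,\sigma\varphi_U\to0\quad\text{as }J\to0\text{ and }T/J\to0,\tag{12}$$

uniformly in the torus. It suffices to prove this along any sequence for which the averaged states converge.

Each bond term involves two sites $x,y$. Setting $\chi_x=\chi_y=0$ in $G$ gives an operator that commutes with both $G$ and that term, and differs from $G$ by at most $Ct/\eta\ell^2$. The norm in (2) is therefore $O(\ell^{-4})|\Lambda|$. The entropy is at most $C|\Lambda|$, and $F(\rho)\le\min H$. So $\sigma$ satisfies the hypothesis of Lemma 6.

Let $\overline{\mathbf N}_a(x)$ and $\bar\chi(x)$ denote averages over the $r\times r$ square with corner $x$, and put

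$$Y(x)=\overline{\mathbf N}_0(x)\cdot\big(\overline{\mathbf N}_1(x)\times\overline{\mathbf N}_2(x)\big).$$

Write $\|O\|_\sigma^2={\rm Tr}\,\sigma O^\dagger O$. We call a quantity *negligible* if it tends to zero when first $J\to0$ and then $r\to\infty$.

In each ergodic state of $\mathcal G^*$, both $Y$ and $\bar\chi$ converge strongly, as $r\to\infty$, to the same number of modulus at least $m_s^3$. By Lemma 6 and dominated convergence, the torus averages of

$$\|\bar\chi(x)-Y(x)\|_\sigma^2\qquad\text{and}\qquad{\rm Tr}\,\sigma\big(m_s^3-|Y(x)|\big)_+\tag{13}$$

are negligible.

For $|v|\le10\ell$, the torus average of $\|\overline{\mathbf N}_a(x)-\overline{\mathbf N}_a(x+v)\|_\sigma^2$ is at most

$$\frac C{|\Lambda|}\sum_k\mathcal S(k)\,\min\{1,\ell^2|k|^2\}\,\min\{1,(r|k|)^{-2}\}.$$

Modes with $1-\gamma_k<J^{5/6}$ contribute $O(J^{1/6})$, and those with $1-\gamma_k>1/r$ contribute $O(1/r)$. To the remaining modes we apply (7) with $\Delta=O(J)$ and $\xi=1/2$. They contribute $O(r^{-1/2}+J^{1/6})$. The three factors in $Y$ commute, so telescoping shows that the torus average of

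$$\|Y(x)-Y(x+v)\|_\sigma^2\tag{14}$$

is negligible, uniformly in these $v$.

Since $\sigma$ has period $2\ell$, an average of (13) or (14) over one block is at most four times the torus average. Choose a block $B'$ separated from $U$ by one block, and let $y\in B'$. Then $Y(y)$ commutes with the four $\chi_B$ in $U$, and

$$\eta\,\varphi_U\le\big(m_s^3-|Y(y)|\big)_++\sum_{B\subset U}|\chi_B-Y(y)|.$$

Up to $O(r/\ell)$ in norm, $\chi_B$ is the average of $\bar\chi(x)$ over $x\in B$. After averaging over $y$, the expectation of the right side is negligible by (13) and (14). This proves (12).

### *the Peierls bound*

By (12) there is $c>0$ such that ${\rm Tr}\,\sigma G\le t\mathcal N/2$ whenever $J\le c$ and $T\le cJ$. If every window of the grid is bad, then $G=t\mathcal N$. By (2) this event has probability at most $e^{-t\mathcal N/2}$ in $\rho$.

Any $n$ windows include at least $n/4$ from one grid. By (11) they are all bad with probability at most $e^{-tn/8}$. Index windows by their lower-left blocks. Adjacent windows then share a block, so adjacent good windows have the same sign. Lemma 2(b) gives, for all blocks $B,B'$,

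$$\langle\chi_B\chi_{B'}\rangle\ge(m_s^3-\eta)^2-C\delta(t/8).$$

Taking $t$ large and $\eta$ small, and averaging over blocks, proves Theorem 3. ∎

## Spin 1/2

At spin 1/2 the quadrupole $Q_i$ vanishes, and so does the locking energy in (10). A pair of spins does carry a quadrupole, however. On a dimer $\{x,y\}$ of the stacked geometry put $\mathbf A_a=\mathbf N_{x,a}+\mathbf N_{y,a}$, and consider the four-spin coupling

$$V'=\sum_{\rm dimers}\ \sum_{a<b}(\mathbf A_a\cdot\mathbf A_b)^2 .$$

**Theorem 4.** *Theorem 3 holds for $s=1/2$, with $V'$ in place of $V$ and $m_{1/2}^2=0.002$.*

*Proof.* We need one computer-assisted input, the theorem of Chadha *et al.* (2026), in the form given by Mishra and Senthilkumar (2026, Corollary 1.3). Take any translation-invariant energy-minimizing state of the spin-1/2 square-lattice antiferromagnet, averaged over spin rotations, lattice symmetries, and time reversal. Then the Fourier transform of $\langle S_0^1S_x^1\rangle$ has an atom of weight at least $0.00076$ at $(\pi,\pi)$.

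For the average of an ergodic state in $\mathcal G$ this weight is $|\mathbf m_a|^2/3$, which gives Lemma 5(a). The other parts of that lemma use only $\mathbf m_a\ne0$.

Let $Q_a$ now be the traceless symmetric part of $A_a^\alpha A_a^\beta$, and let $\mathbf M_a=\mathbf S_{x,a}+\mathbf S_{y,a}$. In place of (9) we have

$$(\mathbf A_a\cdot\mathbf A_b)^2={\rm tr}\,Q_aQ_b-\tfrac12\mathbf M_a\cdot\mathbf M_b+\tfrac13|\mathbf A_a|^2|\mathbf A_b|^2.$$

The second term has expectation zero by Lemma 5(b). The third is unchanged by independent rotations of the sublattices. In the frames of Lemma 5(c), $Q_a^{xx}-Q_a^{yy}=N_{x,a}^+N_{y,a}^++N_{x,a}^-N_{y,a}^-$ is a nonzero nonnegative matrix. So (10) holds with $q_{ab}>0$ and a rotation-independent first term. Finally $V'$ respects the reflections, and the rest of the proof is unchanged. ∎

Rabson and Trugman took the apparent failure of their model at spin 1/2 as grounds for caution about chirality in other spin-1/2 square-lattice models. Theorem 4 shows that this spin is compatible with chiral order, even at positive temperature, when the weak bonds couple quadrupoles.

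## Appendix: two estimates

### *repairing a contour*

We prove Lemma 3. Put $w=\lceil\theta^{-2}\rceil$ and $\lambda=4w^3$, and let $L$ be a large multiple of $4\lambda$. Divide the blocks into $\lambda\times\lambda$ *patches*. A patch is *regular* if, at every site of the $3\lambda\times3\lambda$ square around it, $\Omega$ is within $1/w$ of one ground state.

By compactness, the square around an irregular patch carries a positive energy depending only on $w$ and $J$. A good block thus contains only $O(L)$ irregular patches. Call a patch of a good block $B$ *exceptional* if it is irregular or has chirality of sign $-\tau_B$. For large $L$, the exceptional fraction is at most $C\theta^2$.

For $0\le k\le L/2\lambda$, let $X_k$ consist of the patches within $k$ steps of $\Gamma$. The rings $X_k\setminus X_{k-1}$ are disjoint and lie in at most $8n$ good blocks. By averaging, some ring satisfies

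$$\sum_{P\text{ in the ring}}\big(w^{-1}+1_{P\text{ exceptional}}\big)\le C\theta^2nL/\lambda.\tag{15}$$

Outside this $X_k$ put $\Omega'=\tau_D\Omega$, which preserves the energy of bonds not meeting $X_k$. Inside $X_k$ use a fixed ground state $\Omega^*$ of positive chirality, except on the nonexceptional patches of the ring.

Near such a patch $P$, the configuration $\tau_D\Omega$ is within $1/w$ of $R_P\Omega^*$ for some $R_P\in SO(3)$. For $i\in P$, obtain $\Omega_i'$ by rotating $\Omega_i^*$ about the axis of $R_P$ through the fraction $(1-b_i/w)_+$ of its angle. Here $b_i$ is the maximum-norm distance from $i$ to the complement of $X_k$.

A bond whose spins are within $\delta$ of a common ground state has energy at most $C\delta^2$. Each patch $P$ of the ring contributes three kinds of excited bonds:

1. At most $Cw\lambda$ lie inside $P$, each with energy at most $C/w^2$.
2. At most $C\lambda$ leave $X_k$. Each has energy at most $C/w^2$, or at most $C$ if $P$ is exceptional.
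3. The rest join $P$ to another patch of $X_k$ and have an end with $b_i<w$. That end is within $w$ of three patches, hence near a corner. There are at most $Cw^2\le C\lambda/w$ such bonds.

By (15), the bonds meeting $X_k$ now have energy at most $C\theta^2nL$. Originally they had at least $\theta nL/18$, because $\Gamma$ contains at least $n/9$ hot blocks and each bond meets at most two blocks. The gain exceeds $n$ for small $\theta$ and large $L$. Sites bonded to the complement of $X$ lie outside $X_k$, so the boundary condition holds. ∎

### *the infrared bound in an arbitrary state*

We prove Lemma 4. Let $W$ be a convolution matrix whose Fourier transform $w_k\ge0$ has the symmetry of the square. Measure the vector $N^\alpha=(N_i^\alpha)$ weakly, using Kraus operators proportional to $\exp(-|y-W^{1/2}N^\alpha|^2/4)$. The outcome $y$ is $W^{1/2}N^\alpha$ plus standard Gaussian noise.

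On average, this measurement multiplies the density-matrix element between values $\nu$ and $\nu'$ of $N^\alpha$ by $\exp[-(\nu-\nu')\cdot W(\nu-\nu')/8]$. The part of a bond transverse to $\alpha$ changes $N_i^\alpha$ and $N^\alpha_j$ by the same unit step. Its expectation is therefore multiplied by $e^{-u}$, where $u=(4n)^{-1}\sum_kw_k(1+\gamma_k)$.

Perform the experiment separately for the three values of $\alpha$. Using $E_0\ge-2ne_s$ (Anderson, 1951), the three mean energy increases add up to

$$-2(1-e^{-u})\langle H_{\rm AF}\rangle\le e_s\sum_kw_k(1+\gamma_k).$$

Let $f=\mathbb E[N^\alpha\mid y]$ and $g_k^\alpha=\langle|\hat N^\alpha_k|^2\rangle$, with unitary Fourier transforms. We have $\mathbb E\hat f_k\overline{\hat y_k}=w_k^{1/2}g^\alpha_k$ and $\mathbb E|\hat y_k|^2=1+w_kg_k^\alpha$. For any $\phi_k>0$ the Schwarz inequality then gives

$$\mathbb E|\hat f_k|^2\ge\frac{w_k(g_k^\alpha)^2}{1+w_kg_k^\alpha}\ge w_k\big[2\phi_kg_k^\alpha-\phi_k^2(1+w_kg_k^\alpha)\big].$$

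Apply (6) to the conditional states. Its right side is $\sum_k2(1-\gamma_k)|\hat f_k|^2$. Let $w_k$ vanish outside $\mathcal K$, and on $\mathcal K$ choose a symmetric $\phi_k$ with $6(1-\gamma_k)\phi_k^2>e_s(1+\gamma_k)$. Summing over $\alpha$ yields

$$2\sum_{\mathcal K}(1-\gamma_k)w_k\phi_k\big[(2-\phi_kw_k)\mathcal S(k)-6\phi_k\big]\le3n\Delta.$$

Take $w_k=2\xi\kappa/[(1-\gamma_k)\phi_k]$ on $\mathcal K$, so that $\phi_kw_k\le2\xi$. Then

$$(1-\xi)\sum_{\mathcal K}\mathcal S(k)\le3\sum_{\mathcal K}\phi_k+\frac{3n\Delta}{8\xi\kappa}.$$

Letting $\phi_k$ decrease to its infimum gives (7). ∎
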